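\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\on}{\,\mathrm{on}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mmod}{/\!\!/}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Calk}{Calk}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
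\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On pro-cdh descent and transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Algebraic $K$-theory satisfies a Mayer--Vietoris property for proper modifications, provided that the centre and its preimage are replaced by their derived formal completions. This ``pro-cdh descent'' theorem is due to Kerz, Strunk and Tamme for Noetherian schemes, and to Kelly, Saito and Tamme for quasi-compact, quasi-separated derived schemes.

We give a short proof of the general theorem, for all connective localizing invariants. It inverts the pullback map on relative invariants by a transfer built from the direct image functor. Flattening, derived blowups and pro-excision are not used.
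\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $f\colon Y\to X$ be a proper morphism of Noetherian schemes which is invertible over the complement of a closed subscheme $Z$. The cartesian square
\[
\begin{tikzcd}
 Y\times_X Z \ar[d]\ar[r,hook] & Y \ar[d,"f"]\\
 Z \ar[r,hook] & X
\end{tikzcd}
\]
is known as an \emph{abstract blowup square}, and one would like to compute the $K$-theory of $X$ from the three other corners. Thomason \cite{Tho93} obtained a Mayer--Vietoris sequence for blowups along regularly embedded centres. No such sequence exists in general, and the remedy is to replace $Z$ and its preimage by the systems of their infinitesimal neighbourhoods. After partial results such as \cite{KS02,Mor16}, Kerz, Strunk and Tamme \cite{KST18} proved that $K$-theory makes the thickened square weakly cartesian, and used this to settle Weibel's conjecture.

Without Noetherian hypotheses the classical neighbourhoods are too coarse \cite[Ex.~1.1]{KST26}. Kelly, Saito and Tamme showed that derived formal completions are the right substitute. The purpose of this note is to give a simpler proof of their theorem. The terminology is recalled in Section~\ref{sec:prelim}.

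\begin{introthm}[{\cite[Thm.~A, Thm.~4.6]{KST26}}]\label{thmA}
Let $k$ be a commutative ring and $E$ a localizing invariant of small $k$-linear $\infty$-categories which is $\ell$-connective for some $\ell\in\Z$. Let $X$ be a quasi-compact, quasi-separated (qcqs) derived $k$-scheme and $Z\subseteq|X|$ a closed subset with quasi-compact complement. If $f\colon Y\to X$ is proper, locally almost of finite presentation (lafp), and an isomorphism outside $Z$, then
\begin{equation}\label{eq:square}
\begin{tikzcd}
 E(X)\ar[d]\ar[r] & E(X_Z^\wedge)\ar[d]\\
 E(Y)\ar[r] & E(Y_Z^\wedge)
\end{tikzcd}
\end{equation}
is a weakly cartesian square of pro-spectra.
\end{introthm}

Examples of such invariants are $K$, $\mathrm{THH}$ and $\mathrm{TC}$ \cite[Ex.~2.6]{LT19}.

The proof in \cite{KST26}, like its model in \cite{KST18}, takes $f$ apart. Raynaud--Gruson flattening \cite{RG71} dominates $f$ by a blowup. A structure theorem \cite[Thm.~3.2]{KST26} lifts this to derived geometry and leaves two cases. Derived blowups are handled by a semi-orthogonal decomposition \cite{Kha20}, and finite morphisms by pro-excision \cite[Thm.~2.32]{LT19}. We use none of these four results. Instead we treat $f$ in one piece, by means of a criterion in which properness is replaced by a condition on the structure sheaf.

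\begin{introthm}\label{thmB}
Let $E$ be as above, let $X=\Spec(A)$ be an affine derived $k$-scheme, and let $Z$ be the zero set of $t_1,\dots,t_r\in\pi_0A$. Let $f\colon Y\to X$ be an isomorphism outside $Z$ whose classical truncation is separated and of finite type. If each $t_i$ is a nilpotent endomorphism of the $A$-module
\[
Q=\cofib\bigl(A\to\Gamma(Y,\cO_Y)\bigr),
\]
then \eqref{eq:square} is weakly cartesian.
\end{introthm}

\begin{rem}
It is not enough that $Q$ be supported on $Z$, as \cite[Ex.~4.4]{KST26} shows. For derived blowups, \cite[Prop.~4.1]{KST26} gives more than Theorem~\ref{thmA}, namely a cartesian square for every additive invariant. We do not reprove that refinement.
\end{rem}

\subsection*{Structure of the arguments and the paper}

Over an affine base, the rows of \eqref{eq:square} have fibres $F(\Perf X)$ and $F(\Perf Y)$ for a localizing invariant $F$ of $A$-linear categories (Section~\ref{sec:prelim}). We must invert $F(f^*)$. The one structural result we need is Theorem~\ref{thm:torsion}: if the $t_i$ act nilpotently on every value of a functor out of $\Perf(Y)$, then that functor factors through a category killed by $F$.

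If $f_*$ preserves perfect complexes, Theorem~\ref{thmB} follows at once. Indeed, Theorem~\ref{thm:torsion} applies to the cones of the unit and the counit, so $F(f_*)$ is inverse to $F(f^*)$. In general, we first apply Theorem~\ref{thm:torsion} to the functor ``$f_*$ modulo perfect complexes''. This makes $f_*$ land in an enlargement of $\Perf(X)$ which $F$ cannot tell from $\Perf(X)$, and the same argument goes through (Subsection~\ref{subs:transfer}). Finally, Theorem~\ref{thmA} follows from Theorem~\ref{thmB} by truncating $X$ and $Y$ (Subsections~\ref{subs:trunc} and~\ref{subs:proof}).

\subsection*{Related work}

For the $K$-theory of Noetherian schemes, Bouis \cite[Rem.~3.24]{Bou25} indicates a proof by trace methods. As reported in \cite{KST26}, Clausen and Scholze have proposed an approach through condensed mathematics and Efimov's $K$-theory of large categories; see \cite{Efi25a} for the $K$-theory of their nuclear modules.

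As far as we know, Theorem~\ref{thm:torsion} and the transfer are new, but several ingredients are borrowed. Lemma~\ref{lem:nilpotent} is a standard argument with connective pro-rings, cf.~\cite[\S2.4]{LT19}. Lemma~\ref{lem:aperf} is the compactness argument from the proof of \cite[Prop.~4.2]{KST26}. Building an extension by pullback from a Calkin algebra goes back to Busby \cite{Bus68}, and Efimov \cite{Efi25b} describes morphisms of localizing motives by functors to Calkin categories. Algebras supported on the diagonal are modelled on the $D$-algebras of Beilinson and Bernstein \cite{BB93}. In a different problem, Dahlhausen and Zhou \cite{DZ26} use the nilpotence of a pseudo-uniformizer on a singularity category to control $K$-theory.

\section{Preliminaries on linear categories}\label{sec:prelim}

All derived rings and schemes are over $k$, and all functors are derived. We index homologically and call a map $n$-connective if its fibre is. We fix a spectrum-valued localizing invariant $E$ of small $k$-linear $\infty$-categories and write $E(R)$ and $E(Y)$ for its values on $\Perf(R)$ and $\Perf(Y)$. We assume that $E$ is \emph{$\ell$-connective}: for $n\geq1$, it takes $n$-connective maps of connective $\E_1$-$k$-algebras to $(n+\ell)$-connective maps.

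\subsection{Standard facts}\label{subs:facts}

Let $A$ be a derived ring. An \emph{$A$-linear category} is a small, stable, idempotent complete $\infty$-category with an action of $\Perf(A)$. Functors between such categories are understood to be exact and $A$-linear. The word ``generate'' refers to thick subcategories, and Verdier quotients are idempotent completed.

For $A\to A'$ we abbreviate $\cC\otimes_{\Perf(A)}\Perf(A')$ to $\cC\otimes_AA'$. This category is generated by the objects of $\cC$, with mapping spectra $\map_\cC(x,y)\otimes_AA'$, and its formation preserves exact sequences. We use the following facts.

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item A localizing invariant takes a cofibre sequence of functors $\Psi'\to\Psi\to\Psi''$ to a relation $[\Psi]=[\Psi']+[\Psi'']$ between the induced maps \cite{BGT13}.

\item For a thick subcategory $\cN\subseteq\cC$ and $x,y\in\cC$ one has
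\[
\map_{\cC/\cN}(x,y)\simeq\colim_{z\in\cN_{/y}}\map_\cC\bigl(x,\cofib(z\to y)\bigr)\simeq\map_{\Ind(\cC)}(x,Ly),
\]
where the colimit is filtered and $L$ is the localization of $\Ind(\cC)$ onto the right orthogonal of $\cN$ \cite[Thm.~I.3.3, Prop.~I.3.5]{NS18}.

\item For a functor $\cC\to\cD$ of $A$-linear categories, the right adjoint of $\Ind(\cC)\to\Ind(\cD)$ preserves colimits, and the adjunction is $A$-linear \cite[Ch.~1, \S9.3]{GR17}.

\item Let $Y$ be a qcqs derived scheme and $V\subseteq Y$ a quasi-compact open with complement $W$. Then $\QCoh(Y\on W)=\Ind\Perf(Y\on W)$, and $\Perf(V)$ is the quotient of $\Perf(Y)$ by $\Perf(Y\on W)$. The latter category does not change if $Y$ is shrunk to a quasi-compact open neighbourhood of $W$. In particular, $E$ satisfies Zariski descent. This is Thomason's localization theorem; see \cite[App.~A]{CMNN20} for derived schemes.

\item Let $Y$ be quasi-compact and separated over $X=\Spec(A)$. Then $\Perf(Y)\otimes_AA'\simeq\Perf(Y\times_X\Spec A')$. Moreover, $\cK\mapsto p_{2*}(\cK\otimes p_1^*(-))$ identifies $\QCoh(Y\times_XY)$ with the $\infty$-category of colimit-preserving $A$-linear endofunctors of $\QCoh(Y)$. Composition corresponds to convolution of kernels \cite[Thm.~1.2]{BZFN10}.

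\item The direct image along a proper lafp morphism preserves almost perfect complexes \cite[Thm.~5.6.0.2]{SAG}.
\end{enumerate}

\subsection{Formal completion}\label{subs:completion}

A map of pro-spectra is a \emph{weak equivalence} if each of its truncations $\tau_{\leq j}$ is an equivalence of pro-spectra. Let $\Sp^+$ be the $\infty$-category of bounded above spectra. The weak equivalences are exactly the maps inverted by the exact functor $\Pro(\Sp)\to\Pro(\Sp^+)$ left adjoint to the inclusion \cite[\S2.2]{KST19}. A square is \emph{weakly cartesian} if it becomes cartesian in $\Pro(\Sp^+)$.

The formal completion $X_Z^\wedge$ is the ind-derived scheme representing maps to $X$ with set-theoretic image in $Z$ \cite[Prop.~6.5.5]{GR14}. It commutes with base change, and $Y_Z^\wedge=X_Z^\wedge\times_XY$. If $X=\Spec(A)$ and $Z$ is the zero set of $t_1,\dots,t_r\in\pi_0A$, then $X_Z^\wedge=\{\Spec(A_n)\}_n$ for the Koszul quotients
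\[
A_n=A\mmod(t_1^n,\dots,t_r^n);
\]
see \cite[Prop.~6.1.1]{Lur04}. \emph{Until Subsection~\ref{subs:proof} we stay in this affine situation.} For an $A$-linear category $\cC$ put
\[
F(\cC)=\bigl\{\fib\bigl(E(\cC)\to E(\cC\otimes_AA_n)\bigr)\bigr\}_n\in\Pro(\Sp^+).
\]
This is a localizing invariant of $A$-linear categories. By (e), the square \eqref{eq:square} is weakly cartesian if and only if $F$ inverts $f^*\colon\Perf(X)\to\Perf(Y)$.

\begin{lemma}\label{lem:nilpotent}
Let $R$ be a connective $\E_1$-$A$-algebra such that each $t_i$ is nilpotent in $\pi_0R$. Then $F(\Perf R)=0$.
\end{lemma}

\begin{proof}
Put $R_n=R\otimes_AA_n$. The tower of $A$-modules $\{\cofib(A\to A_n)\}_n$ has a finite filtration whose graded pieces are towers of shifts of $A$, with nonempty products of the $t_i$ as transition maps. Hence $\pi_jR\to\{\pi_jR_n\}_n$ is a pro-isomorphism for all $j$. Also $\pi_0R=\pi_0R_n$ for large $n$.

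For a connective $\E_1$-$A$-algebra $B$ and $j\geq0$, the algebra $\tau_{\leq j+1}B$ is naturally a pullback
\[
\tau_{\leq j}B\times_{\pi_0B\,\oplus\,(\pi_{j+1}B)[j+2]}\pi_0B
\]
over a trivial square-zero extension \cite[Thm.~7.4.1.26, Cor.~7.4.1.28]{HA}. Pullbacks of pro-objects can be formed levelwise. So, by induction on $j$, the map $\tau_{\leq j}R\to\{\tau_{\leq j}R_n\}_n$ is an equivalence of pro-algebras, and $E$ takes it to an equivalence of pro-spectra. As $\tau_{\leq j+\ell}E(B)\simeq\tau_{\leq j+\ell}E(\tau_{\leq j}B)$, the map $E(R)\to\{E(R_n)\}_n$ is a weak equivalence.
\end{proof}

\subsection{Bounded torsion}

\begin{dfn}
An object $x$ of an $A$-linear category is \emph{bounded torsion} if each $t_i$ is nilpotent in $\pi_0\End(x)$. A \emph{torsion functor} is an $A$-linear functor all of whose values are bounded torsion. The exponents may depend on the object.
\end{dfn}

Equivalently, $x\in\cC$ is bounded torsion if $\End(x)[t_i^{-1}]=0$ for all $i$, that is, if $x$ vanishes in every $\cC\otimes_AA[t_i^{-1}]$. Such objects therefore form a thick subcategory, and $A$-linear functors preserve them.

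\begin{lemma}\label{lem:test}
Let $Y\to X$ be quasi-compact, separated, and an isomorphism outside $Z$. If a functor $\Psi\colon\Perf(Y)\to\cD$ takes $\cO_Y$ to a bounded torsion object, then it is a torsion functor.
\end{lemma}

\begin{proof}
By (e), $\Perf(Y)\otimes_AA[t_i^{-1}]\simeq\Perf(A[t_i^{-1}])$. This category is generated by the image of $\cO_Y$, so $\Psi\otimes_AA[t_i^{-1}]=0$.
\end{proof}

\section{Torsion functors on derived schemes}\label{sec:torsion}

In this section, $Y$ is a derived scheme over $X=\Spec(A)$ whose classical truncation is separated and of finite type over $\pi_0A$. All products of schemes are over $X$.

\begin{thm}\label{thm:torsion}
Every torsion functor $\Phi\colon\Perf(Y)\to\cD$ factors as
\[
\Perf(Y)\xrightarrow{\ c\ }\cC\lto\cD,
\]
where $c$ is a torsion functor whose image generates $\cC$, and $F(\cC)=0$. In particular, $F(\Phi)=0$.
\end{thm}

For affine $Y$ one can take $\cC=\Perf(\tau_{\geq0}\End(\Phi\cO_Y))$, by Lemma~\ref{lem:nilpotent}. In general we need a substitute for this connective cover that can be localized on $Y$. Call a kernel $\cK\in\QCoh(Y\times Y)$ \emph{local} if it is connective and supported on the diagonal $\Delta$.

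\begin{lemma}\phantomsection\label{lem:local}
\begin{enumerate}
\item The local kernels form a full monoidal subcategory for convolution. Its inclusion has a right adjoint $\rho$, and $\cK[t_i^{-1}]=0$ implies $\rho(\cK)[t_i^{-1}]=0$.
\item Let $T$ be the endofunctor defined by a local kernel, and $j\colon V\to Y$ a quasi-compact open. Then $T$ preserves the essential image of $j_*$. If $V$ is affine, then $\Gamma(Y,Tj_*\cO_V)$ is connective.
\end{enumerate}
\end{lemma}

\begin{proof}
We use twice that a sheaf supported on a closed subset is the direct image of its restriction to any open neighbourhood of that subset.

(1) The unit $\Delta_*\cO_Y$ is local. If $\cK$ and $\cK'$ are local, then $p_{12}^*\cK\otimes p_{23}^*\cK'$ is connective and supported on the small diagonal of $Y^3$. So its direct image along $p_{13}$ is supported on $\Delta$. For $V\subseteq Y$ affine open, the sections of this direct image over $V\times V$ can be computed on the affine scheme $V^3$, and are therefore connective. Thus the convolution is local.

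The right adjoint is $\rho=\tau_{\geq0}\Gamma_\Delta$, where $\Gamma_\Delta=\fib(\id\to u_*u^*)$ and $u$ is the inclusion of the complement of $\Delta$. The finite type hypothesis makes $u$ quasi-compact. Hence $\Gamma_\Delta$ commutes with inverting $t_i$, and so does $\tau_{\geq0}$.

(2) Let $\cK$ be the kernel. The restriction $\cK|_{V\times Y}$ is supported on a closed subset contained in $V\times V$. Base change and the projection formula therefore give
\[
T(j_*\cF)\simeq j_*p_{2*}\bigl(\cK|_{V\times V}\otimes p_1^*\cF\bigr).
\]
This proves the first claim, and shows that $\Gamma(Y,Tj_*\cO_V)\simeq\Gamma(V\times V,\cK)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
\emph{Step 1: the factorization.}
We may assume that the image of $\Phi$ generates $\cD$. The right adjoint $\Phi^R\colon\Ind(\cD)\to\QCoh(Y)$ is then conservative. By (c) it is also $A$-linear and preserves colimits. So $T=\Phi^R\Phi$ is an algebra in $\QCoh(Y\times Y)$ under convolution, by (e). The Barr--Beck--Lurie theorem \cite[Thm.~4.7.3.5]{HA} identifies $\Phi$, as an $A$-linear functor, with the free module functor $\QCoh(Y)\to\Mod_T(\QCoh(Y))$.

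Being right adjoint to a monoidal inclusion, $\rho$ is lax monoidal, and the counit $T_0:=\rho(T)\to T$ is a map of algebras \cite[\S7.3.2]{HA}. Let $c\colon\QCoh(Y)\to\Mod_{T_0}(\QCoh(Y))$ be the free module functor, and let $\cC$ be the $A$-linear category of compact $T_0$-modules. The forgetful functor is conservative and preserves colimits. Hence $c(\Perf Y)$ generates $\cC$, and $\Ind(\cC)=\Mod_{T_0}(\QCoh(Y))$. Extension of scalars along $T_0\to T$ gives the required factorization of $\Phi$.

Since $\Phi$ is a torsion functor, $T[t_i^{-1}]$ vanishes on perfect complexes, and so is zero. By Lemma~\ref{lem:local}(1), $T_0[t_i^{-1}]=0$ as well. For perfect $P$ it follows that $\End(cP)[t_i^{-1}]\simeq\map(P,T_0P[t_i^{-1}])=0$. Thus $c$ is a torsion functor. It remains to show that $F(\cC)=0$.

\emph{Step 2: localizing $\cC$.}
For a quasi-compact open $j\colon V\to Y$, let $\cN_V\subseteq\cC$ be generated by $c(\Perf(Y\on Y\setminus V))$, and put $\cC_V=\cC/\cN_V$. By (d), $\cC_V$ is the pushout of $\cC\leftarrow\Perf(Y)\to\Perf(V)$, and it is generated by the image of $\Perf(V)$.

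For $P'\in\Perf(Y)$, the fibre of $cP'\to c(j_*j^*P')$ lies in $\Ind(\cN_V)$ by (d). The target is right orthogonal to $\cN_V$, because its underlying sheaf $T_0j_*j^*P'$ lies in the image of $j_*$ by Lemma~\ref{lem:local}(2). So (b) gives, for $P,P'\in\Perf(Y)$ and naturally in $V$,
\begin{equation}\label{eq:maps}
\map_{\cC_V}(cP,cP')\simeq\map_Y(P,T_0j_*j^*P').
\end{equation}

\emph{Step 3: Mayer--Vietoris.}
If $V$ is affine, then $\cC_V$ is generated by $c\cO_Y$, so $\cC_V\simeq\Perf(R)$ for the $\E_1$-$A$-algebra $R=\End_{\cC_V}(c\cO_Y)$. This algebra is connective by \eqref{eq:maps} and Lemma~\ref{lem:local}(2), and the $t_i$ are nilpotent in it by Step~1. Lemma~\ref{lem:nilpotent} shows that $F(\cC_V)=0$.

For two quasi-compact opens $V$ and $V'$, consider the square of quotient functors
\[
\begin{tikzcd}
 \cC_{V\cup V'}\ar[d]\ar[r] & \cC_V\ar[d]\\
 \cC_{V'}\ar[r] & \cC_{V\cap V'}.
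\end{tikzcd}
\]
By \eqref{eq:maps} and Mayer--Vietoris for $P'$, it induces cartesian squares of mapping spectra between generators, hence between all objects. So the functor between the horizontal kernels is fully faithful. Put $W=V'\setminus V$. By the pushout description, these kernels are generated by the images of $\Perf(V\cup V'\on W)$ and $\Perf(V'\on W)$, and these two categories agree by (d). The kernels are therefore equivalent, and $F$ takes the square to a cartesian one.

As $Y$ is separated, induction on the number of affines needed to cover $V$ now gives $F(\cC_V)=0$ for all $V$. Take $V=Y$.
\end{proof}

\begin{rem}
The theorem does not say that $F$ kills every category of bounded torsion objects, and that would be false. For $A=\Z$, $t_1=p$ and $E=K$, the value of $F$ on $\Perf(\Z\on p)$ is the fibre of $K(\mathbb{F}_p)\to\{K(\Z/p^n)\}_n$, which is not zero. This is why $T$ has to be cut down to $T_0$.
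\end{rem}

\section{Descent for connective localizing invariants}\label{sec:descent}

We first construct the transfer, which proves Theorem~\ref{thmB}. We then show that a proper lafp modification satisfies the hypotheses of that theorem after truncation.

\subsection{The transfer}\label{subs:transfer}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Choose an uncountable regular cardinal $\kappa$ such that $f_*P$ is $\kappa$-compact for all $P\in\Perf(Y)$. For $S\in\{X,Y\}$, let $\QCoh(S)^\kappa$ be the $A$-linear category of $\kappa$-compact objects, and put
\[
\Calk(S)=\QCoh(S)^\kappa/\Perf(S).
\]
The functor $f^*$ preserves perfect and $\kappa$-compact objects, so it induces $\Calk(X)\to\Calk(Y)$.

The composite $\Perf(Y)\xrightarrow{f_*}\QCoh(X)^\kappa\to\Calk(X)$ sends $\cO_Y$ to the image of $Q$. By Lemma~\ref{lem:test} it is a torsion functor. Factor it as
\[
\Perf(Y)\xrightarrow{\ c\ }\cC\lto\Calk(X)
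\]
according to Theorem~\ref{thm:torsion}. Then $\cC$ maps to both Calkin categories, and we can form the $A$-linear categories
\[
\cP(S)=\QCoh(S)^\kappa\times_{\Calk(S)}\cC,\qquad S\in\{X,Y\}.
\]
We write their objects as pairs, suppressing the identification in $\Calk(S)$. There are fully faithful functors $i_S\colon\Perf(S)\to\cP(S)$, $P\mapsto(P,0)$, and functors
\[
\Perf(X)\xrightarrow{\ f^*\ }\Perf(Y)\xrightarrow{\ g\ }\cP(X)\xrightarrow{\ h\ }\cP(Y),
\qquad g(P)=(f_*P,cP),\quad h(M,x)=(f^*M,x).
\]

\emph{The maps $F(i_S)$ are equivalences.}
Since $F(\cC)=0$, it suffices to show that the projection induces an equivalence $\cP(S)/\Perf(S)\to\cC$. A map $(P,0)\to(M',x')$ is just a map $P\to M'$. So by (b), the spectrum of maps from $(M,x)$ to $(M',x')$ in the quotient is
\[
\colim_{P\to M'}\ \map\bigl(M,\cofib(P\to M')\bigr)\times_{\map_{\Calk(S)}(M,M')}\map_\cC(x,x').
\]
By (b) again, the first factor has colimit $\map_{\Calk(S)}(M,M')$, which leaves $\map_\cC(x,x')$. Thus $\cP(S)/\Perf(S)\to\cC$ is fully faithful. It is an equivalence, because the image of $c$ generates $\cC$ and $c$ lifts to $\cP(S)$, through $g$ or $hg$.

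\emph{We have $F(gf^*)=F(i_X)$ and $F(hg)=F(i_Y)$.}
The second coordinate of $i_S$ is zero, so a natural transformation from or to $i_S$ is the same as one between first coordinates. The unit and counit of $f^*\dashv f_*$ thus give transformations of $A$-linear functors
\[
\eta\colon i_X\lto gf^*,\qquad \varepsilon\colon hg\lto i_Y.
\]
By the triangle identity, the fibre of $f^*f_*\cO_Y\to\cO_Y$ is $f^*Q$. Hence
\[
\cofib(\eta)(\cO_X)\simeq(Q,c\cO_Y),\qquad\fib(\varepsilon)(\cO_Y)\simeq(f^*Q,c\cO_Y).
\]
All four coordinates are bounded torsion. So are the two pairs, since the endomorphism ring of each is a fibre product of three rings that vanish after inverting $t_i$. By Lemma~\ref{lem:test}, $\cofib(\eta)$ and $\fib(\varepsilon)$ are torsion functors on $\Perf(X)$ and $\Perf(Y)$, respectively. Theorem~\ref{thm:torsion} shows that $F$ sends them to zero, and the claim follows from (a).

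Consequently $F(g)F(f^*)$ and $F(h)F(g)$ are equivalences. Then $F(g)$ has a right and a left inverse, so it is an equivalence, and so is $F(f^*)$.
\end{proof}

The inverse $F(i_X)^{-1}F(g)$ of $F(f^*)$ is the transfer of the title.

\subsection{Truncations}\label{subs:trunc}

If $f$ is proper and lafp, the $t_i$ need only be nilpotent on each truncation of $Q$. We correct this by truncating $X$ and $Y$.

\begin{lemma}\label{lem:aperf}
Let $B$ be a derived ring, $t\in\pi_0B$, and $q\colon M\to N$ a map of $B$-modules such that $M$ is almost perfect and $q[t^{-1}]$ is null. Then each $\pi_j(q)$ is annihilated by a power of $t$.
\end{lemma}

\begin{proof}
As $M$ is almost perfect, $\Map(M,-)$ commutes with filtered colimits of $j$-truncated modules. Apply this to $\tau_{\leq j}N[t^{-1}]$ to see that a power of $t$ kills $M\to\tau_{\leq j}N$.
\end{proof}

\begin{prop}\label{prop:trunc}
Assume that $A$ is $m$-truncated. Let $f\colon Y\to X$ be proper, lafp, and an isomorphism outside $Z$. Then, for all sufficiently large $s\geq m$, the morphism $\tau_{\leq s}Y\to X$ satisfies the hypotheses of Theorem~\ref{thmB}.
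\end{prop}

Here $\tau_{\leq s}Y$ denotes the derived scheme $(|Y|,\tau_{\leq s}\cO_Y)$.

\begin{proof}
For $s\geq m$, truncation changes neither the underlying classical scheme nor the part of $Y$ outside $Z$. So we only have to show that each $t=t_i$ is nilpotent on
\[
Q_s=\cofib\bigl(A\to\Gamma(Y,\tau_{\leq s}\cO_Y)\bigr).
\]
This module has finitely many nonzero homotopy groups. By its Postnikov filtration, it suffices to show that each of them is killed by a power of $t$. Consider the cofibre sequence
\[
\Gamma(Y,\tau_{>s}\cO_Y)\lto Q\lto Q_s.
\]
The module $Q$ is almost perfect by (f), and $Q[t^{-1}]=0$. By Lemma~\ref{lem:aperf}, applied to $\id_Q$, each $\pi_jQ$ is killed by a power of $t$. The left-hand term can be computed from a finite affine covering of $Y$ and its intersections. It therefore remains to prove, for each affine open $\Spec(B)\subseteq Y$:
\[
\text{for every sufficiently large $j$, some power of $t$ kills $\pi_jB$.}
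\]

Choose a map $A[x]=A[x_1,\dots,x_n]\to B$ which is surjective on $\pi_0$. The resulting closed immersion is lafp \cite[Prop.~4.1.3.1]{SAG}, so $B$ is almost perfect over $A[x]$ by (f). The ring $B[t^{-1}]$ is flat over $A$, since its spectrum is open in $X$. By the Koszul resolution of $A[x]$ as a bimodule, the $A[x]$-module $B[t^{-1}]$ is obtained from the flat module $A[x]\otimes_AB[t^{-1}]$ by taking $n$ successive cofibres. So $B[t^{-1}]$ is almost perfect and of finite Tor-amplitude over $A[x][t^{-1}]$, and hence perfect \cite[Prop.~7.2.4.23]{HA}.

Write $B$ as a filtered colimit of perfect $A[x]$-modules. By compactness of $B[t^{-1}]$, one of the maps $P\to B$ in this colimit acquires a section after inverting $t$. Then $q\colon B\to\cofib(P\to B)$ becomes null after inverting $t$, and Lemma~\ref{lem:aperf} shows that each $\pi_j(q)$ is killed by a power of $t$. Since $A[x]$ is truncated, $\pi_jP=0$ for large $j$, and for those $j$ the map $\pi_j(q)$ is injective.
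\end{proof}

\subsection{Proof of pro-cdh descent}\label{subs:proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We must show that the total fibre $\Theta$ of \eqref{eq:square} is weakly contractible. Formal completion commutes with restriction to quasi-compact opens of $X$, and $E$ satisfies Zariski descent at each level of the pro-systems. So $\Theta$ satisfies Mayer--Vietoris in $X$. As $X$ is qcqs, we may assume that $X=\Spec(A)$, with $t_i$ and $A_n$ as in Subsection~\ref{subs:completion}. Then $\Theta=\{\Theta_n\}_n$, where $\Theta_n$ is the total fibre of the square formed with $A_n$.

Cover $Y$ by $d+1$ affine opens; their intersections are affine. Given $m\geq0$, put
\[
X'=\Spec(\tau_{\leq m}A),\qquad Y'=\tau_{\leq s}(Y\times_XX'),
\]
with $s\geq m$ so large that Proposition~\ref{prop:trunc} applies to $Y\times_XX'\to X'$. By Theorem~\ref{thmB}, the total fibre $\{\Theta'_n\}_n$ associated with $Y'\to X'$ is weakly contractible.

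On affine opens, $X'\to X$ and $Y'\to Y$ are given by $(m+1)$-connective maps of rings, and this persists after tensoring with $A_n$. By $\ell$-connectivity and Zariski descent, the induced map on $E$ is $(m+1+\ell-d)$-connective at each of the four corners. Hence $\Theta_n\to\Theta'_n$ is $(m+\ell-d-1)$-connective for all $n$, and
\[
\{\tau_{\leq j}\Theta_n\}_n\simeq\{\tau_{\leq j}\Theta'_n\}_n\simeq0\qquad\text{for }j\leq m+\ell-d-2.
\]
Since $m$ was arbitrary, $\Theta$ is weakly contractible.
\end{proof}

\end{document}
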